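\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\tO}{\widetilde O}
\newcommand{\Upd}{\textsc{Update}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lst}{\mathrm{list}}

\title{\Large Near-Optimal Shortest Paths in All Implicit Graphs\\ via Static Nearest-Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{single-source shortest-path} (SSSP) problem in graphs whose edges are given implicitly, such as geometric intersection graphs. Wang and Xue [SoCG'19] reduced the problem in weighted unit-disk graphs to offline weighted nearest-neighbor search. We prove that such a reduction exists for \emph{every} directed graph with nonnegative real weights, and that static search suffices. More specifically, if a batch of additively weighted nearest-neighbor queries involving $k$ vertices can be answered in $f(k)$ time, then exact SSSP can be solved in $f(n)\log^{O(1)}n$ expected time, regardless of the number of edges and of the ratios between the weights. A batch is itself an SSSP instance, so the reduction is optimal up to the polylogarithmic factor. It extends to negative integer weights. Randomization is necessary: our batches have near-linear total size, whereas a deterministic reduction needs total size $\Omega(n^{3/2})$. As an application, we solve SSSP in weighted geodesic disk graphs in a simple polygon in near-linear time, improving the roughly $n^{3/2}$ bound of Brewer and Wang [SODA'27].
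\end{abstract}

\section{Introduction}
An \emph{implicit graph} has a vertex set $V$ of size $n$ and a rule that assigns to each ordered pair of distinct vertices a weight $w(u,v)$, where $\infty$ means that there is no edge. Disk graphs, transmission graphs and proximity graphs in metric spaces are typical examples. Such a graph may have $\Theta(n^2)$ edges, so a fast algorithm must handle many edges at once.

In this paper we ask what has to be known about the rule in order to compute shortest paths quickly. The weakest natural requirement is that one round of relaxations can be done quickly. A \emph{batch} consists of disjoint sets $U,W\subseteq V$ and a real number $x(u)$ for each $u\in U$. Its answer gives, for every $v\in W$, the value
\[
\min_{u\in U}\{x(u)+w(u,v)\}
\]
and, if this is finite, a minimizer. A \emph{reverse} batch uses $w(v,u)$ instead. The \emph{size} of a batch is $|U|+|W|$. This is additively weighted nearest-neighbor search in its static, offline form: all sites and queries are known at the start.

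A batch is the SSSP problem on the edges from $U$ to $W$, with a new source joined to $U$. The converse is not at all clear. Shortest paths may have $n-1$ edges, and Dijkstra's algorithm learns which relaxations it needs only one vertex at a time. We show that the converse nevertheless holds in every graph.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec-related} describes earlier work and our results, and Section~\ref{sec-notation} fixes the notation. Section~\ref{sec-approx} gives an approximation algorithm, which Section~\ref{sec-exact} turns into an exact one. Negative weights, the lower bound and the applications are in Sections~\ref{sec-neg}, \ref{sec-lower} and~\ref{sec-app}.

\subsection{Related Work and Our Contributions}\label{sec-related}
The standard general method simulates Dijkstra's algorithm with a dynamic closest-pair structure \cite{CE,CJ,KMRSS}. It needs nearest-neighbor search with online deletions, which is much harder to obtain than static search. Wang and Xue \cite{WX} avoided deletions in weighted unit-disk graphs by processing one grid cell at a time, and obtained $O(n\log^2n)$ time. Later work improved this bound \cite{BW24} and treated disks of arbitrary radii \cite{AOX,Wang}, geodesic disks \cite{BW26} and unweighted pseudodisk graphs \cite{BJL}. Each of these algorithms relies on the geometry of its class or on deletions. For weighted geodesic disk graphs, static search takes near-linear time, yet the best SSSP bound is about $n^{3/2}$ because deletions are slow \cite{BW26}.

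Reductions to static search were known in restricted settings. K\"unnemann, Paturi and Schneider \cite{KPS} treat acyclic graphs whose topological order is given. Chan and Skrepetos \cite{CS} reduce unweighted all-pairs shortest paths to offline intersection detection, but use deletions for a single source. A related recent result in another model that rewards batching is due to Dhulipala, Giliberti and Li \cite{DGL}: exact SSSP in explicit undirected graphs of polynomial aspect ratio takes near-optimally many I/Os.

Suppose that batches of size $k$, in both directions, can be answered in $f(k)\ge k$ time, where $f(k)/k$ is non-decreasing. Write $\tO(\cdot)$ to hide factors $\log^{O(1)}n$. We prove the following.
\begin{itemize}
\item With arbitrary nonnegative real weights, exact SSSP takes $\tO(f(n))$ expected time (Theorem~\ref{thm-main}).
\item With integer weights at least $-M$, detecting a negative cycle and otherwise solving SSSP takes $\tO(f(n)\log(nM))$ expected time (Theorem~\ref{thm-neg}).
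\item No deterministic reduction achieves this, even for reachability (Theorem~\ref{thm-lower}).
\end{itemize}
Table~\ref{tab} compares these with earlier bounds. Our polylogarithmic factor is large and we do not optimize it. In particular, we do not improve the bounds for Euclidean disks.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Weighted graphs}&\textbf{Source}&\textbf{Search needed}&\textbf{Time}\\\hline
Unit disks&\cite{WX}&offline insertions&$O(n\log^2n)$\\\hline
Geodesic disks in a polygon $P$&\cite{BW26}&deletions&$O(|P|+n^{3/2}(\log n+\log^2|P|))$\\\hline
Geodesic disks in a polygon $P$&Corollary~\ref{cor-geo}&static&$O(|P|)+\tO(n\log^2|P|)$\\\hline
All directed graphs&Theorem~\ref{thm-main}&static&$\tO(f(n))$\\\hline
\end{tabular}
\caption{Earlier results and ours. Our bounds are expected times.}\label{tab}
\end{table}

Several ingredients come from earlier work. Our hierarchy is a recursive form of the path covers of Haeupler, Jiang and Saranurak \cite{HJS} and the padded decompositions of Li \cite{Li}, which descend from the directed low-diameter decompositions of \cite{BNW}. Approximating distances by one pass over such a hierarchy is the idea of DAG covers \cite{AHW,Filtser}. Growing many balls at once around sampled light vertices appears in \cite{ABC}, and a recursion on distance intervals guided by approximate distances appears in \cite{GT}. We also use parametric search \cite{Megiddo} and, as Hagerup \cite{Hagerup} does, the strong components formed by the light edges. The new parts are the construction of the hierarchy from batches alone, and the recursion of Section~\ref{sec-exact}, which removes all dependence on the weights.

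\subsection{Notations}\label{sec-notation}
\noindent\textbf{Cost.}
We work on the real RAM. The \emph{cost} of an algorithm is the total size of its batches plus the number of its other operations. Cost $\tO(n)$ implies time $\tO(f(n))$. We assume that $n$ is large and also bounds the number of vertices of every auxiliary graph. Batches in the following graphs reduce directly to batches in $G$: an induced subgraph $G[Q]$; $G$ with an added source; and $G$ with weights $w+\delta$, $\min\{w,M\}$ or $w(u,v)+p(v)-p(u)$.

\medskip\noindent\textbf{Labels.}
We write $d_G(u,v)$ for distance. The \emph{closure} of a labeling $x$ in $G$ is $d(v)=\min_u\{x(u)+d_G(u,v)\}$, and a \emph{shortest path to $v$} is a simple path attaining this minimum. The procedure $\Upd(U,W)$ replaces, simultaneously for all $v\in W$, the label $x(v)$ by $\min\{x(v),\min_{u\in U\setminus\{v\}}(x(u)+w(u,v))\}$. Here $U$ and $W$ may overlap. Splitting them by each bit of the vertex names reduces this to $O(\log n)$ batches.

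\begin{fact}\label{fact-variants}
At cost $\tO(|U|+|W|)$ we can find, for all $v\in W$, a vertex $u\in U$ that minimizes
\textnormal{(1)} $\max\{x(u),w(u,v)\}$, or \textnormal{(2)} the pair $(x(u)+w(u,v),\,y(u))$ lexicographically, where $y$ is a second labeling.
\end{fact}
\begin{proof}
Sort $U$, by $x$ for (1) and by $y$ for (2), and cut it into a lower half $U_1$ and an upper half $U_2$. We recurse, sending each $v$ to just one half. For (1), compute $m_v=\min_{u\in U_1}w(u,v)$. If $m_v\le\min_{U_2}x$, then $U_1$ contains an optimum. Otherwise the best value in $U_1$ is $m_v$; record it and go to $U_2$. For (2), ask one batch for each half and go to the better half, preferring $U_1$ in a tie.
\end{proof}

By (2), we can add a positive infinitesimal to every weight, representing numbers as pairs. This is harmless, since we only add and compare numbers and multiply them by rationals. Shortest paths for the new weights are shortest for the old ones. Thus we may treat nonnegative weights as \emph{positive}.

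The next fact is the usual binary-counter scheme \cite{BS}.
\begin{fact}\label{fact-counter}
Suppose that $v_1,\dots,v_m$ are requested in an order known in advance, and that between requests at most $m$ vertices in total are released online, with final labels. At total cost $\tO(m)$, we can ensure that each $v_i$, when requested, has been updated from all vertices released so far.
\end{fact}
\begin{proof}
Stamp a released vertex with the number of requests made so far. Just before request $i$, let $2^j$ be the largest power of two dividing $i$, and update $v_i,\dots,v_{i+2^j-1}$ from the vertices with stamps in $[i-2^j,i)$. A stamp $a$ and a request $i'>a$ are paired at the $i\in(a,i']$ with the largest $j$. Each stamp and each request occurs in $O(\log m)$ updates.
\end{proof}

\section{The Approximation Algorithm}\label{sec-approx}
In this section we compute distances up to a polynomially small fraction of a given range. Until Theorem~\ref{thm-approx}, the graph $G$ has $m\le n$ vertices and all its weights are at least $1$. A \emph{scale} is a power of two between $1$ and $n^{O(1)}$, with a fixed exponent. For suitable $\Lambda,K=\Theta(\log n)$, put
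\[
q=24\Lambda+1,\qquad r=q(\lceil\log_2n\rceil+1),\qquad\lambda=2(r+q).
\]
An \emph{$L$-hierarchy} of $G$ is an ordered tree of depth at most $\Lambda$. Its nodes are pairs $(Q,D)$ of a vertex set and a scale, and its root is $(V,L)$. A node is a leaf if $D=1$ or $|Q|\le1$. Every other node has three children $(Q_1,D)$, $(Q_2,D/2)$, $(Q_3,D)$ with $Q_i\subseteq Q$. We require the following.
\begin{itemize}
\item[\textbf{(H1)}] The vertex sequence of each walk in $G[Q]$ of length less than $D$ can be cut into three consecutive, possibly empty, pieces that lie in $Q_1$, $Q_2$ and $Q_3$ respectively.
\item[\textbf{(H2)}] $d_G(u,v)\le\lambda D$ for all $u,v\in Q_2$. We call $Q_2$ a \emph{cluster}.
\item[\textbf{(H3)}] Each vertex lies in at most $K$ nodes of each depth.
\end{itemize}

Let $\hat G$, with weights $\hat w$, be $G$ together with edges of weight $\lambda D$ between all vertices of each cluster; of parallel edges we keep the lightest. By (H2), $d_{\hat G}=d_G$. By (H3), a batch of size $k$ in $\hat G$ costs $\tO(k)$: in addition to a batch in $G$, we only need the smallest label in each cluster that meets $U$.

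Associate a list of sets with each node. A leaf has the empty list. A node $\nu=(Q,D)$ with children $\nu_1,\nu_2,\nu_3$ has
\begin{equation}\label{eq-list}
\lst(\nu)=\lst(\nu_1),\ Q,\ \lst(\nu_2),\ Q,\ Q,\ \lst(\nu_3).
\end{equation}
To \emph{sweep} a set $C$, perform $\Upd(X\cap C,X\cap C)$ in $\hat G$ for each $X$ in the list of the root, in order. Each vertex stores its $O(\log^2n)$ positions in this list, so a sweep costs $\tO(|C|)$.

\begin{lemma}\label{lem-sweep}
If $\hat G[C]$ has a path from $u$ to $v$ of length $\ell<L$, then after a sweep of $C$ the label of $v$ is at most the old label of $u$ plus $2\lambda\ell$.
\end{lemma}
\begin{proof}
Take the path simple. Replace each of its edges by a shortest path of $G$, and mark the positions of the original vertices on the resulting walk. Consider a subwalk with marked ends. Call the length of the corresponding part of the original path its \emph{price}; this is at least its length. We claim that if the subwalk lies in $G[Q]$ and has length less than $D$, then running $\lst(Q,D)$ on $C$ makes its last label at most its first label plus $2\lambda$ times its price. The lemma is the case of the root.

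At a leaf the subwalk has no edges. Otherwise, cut it by (H1), trim each piece to its first and last marks, and discard pieces without marks. Consecutive pieces are now joined by single edges of $\hat G[Q\cap C]$. The first and third pieces are handled by induction, and so is the second if its length is less than $D/2$. If it is not, its ends are joined by a cluster edge, whose weight $\lambda D$ is at most $2\lambda$ times its price. The three copies of $Q$ in \eqref{eq-list} relax, in turn, the edge entering the second piece, this cluster edge, and the edge entering the third piece.
\end{proof}

\subsection{From a Hierarchy to Exact Distances}
A sweep gives only rough estimates, but they suffice to predict which vertices matter in the near future. Algorithm~\ref{alg-window} uses them to find the vertices whose distances lie in $[a,a+\ell)$. Each call works on its own copy of the labels.

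\begin{algorithm}[h]
\caption{\textsc{Window}$(a,\ell,C,x)$}\label{alg-window}
\begin{algorithmic}[1]
\If{$C=\emptyset$ or $\ell=1$} \Return $\{v\in C:x(v)<a+1\}$ with its labels\EndIf
\For{$a'=a,\ a+\ell/2$}
\State $y\gets$ the result of sweeping $C$, starting from a copy of $x$
\State $C'\gets\{v\in C:y(v)<a'+\lambda\ell\}$
\State $S\gets\textsc{Window}(a',\ell/2,C',x|_{C'})$, and give $S$ the returned labels
\State $C\gets C\setminus S$; \ $\Upd(S,C)$ in $\hat G$
\EndFor
\State \Return the union of the two sets $S$ with its labels
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem-window}
Given an $L$-hierarchy, a set $Q$ and nonnegative labels $x_0$ on $Q$, let $d$ be their closure in $\hat G[Q]$. At cost $\tO(|Q|)$ we can find all $v$ with $d(v)<2L$, together with $d(v)$. The same holds with all edges reversed.
\end{lemma}
\begin{proof}
Call \textsc{Window}$(0,2L,Q,x_0)$. We maintain the invariant that $C$ contains all vertices with $d(v)\in[a,a+\ell)$ and none with $d(v)<a$, and that on $C$
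\[
x(v)=\min\Big\{x_0(v),\ \min_{u:\,d(u)<a}\big(d(u)+\hat w(u,v)\big)\Big\}.
\]
Suppose $d(v)\in[a,a+\ell)$, and let $u$ be the first vertex with $d(u)\ge a$ on a shortest path to $v$. Then $x(u)=d(u)$, and the rest of the path lies in $C$. If $\ell=1$, then $u=v$ since weights are at least $1$, so line~1 is correct.

Let $\ell\ge2$. By induction, each iteration starts with the invariant true for the interval $[a',a+\ell)$. If $d(v)\in[a',a'+\ell/2)$, define $u$ as above using $a'$. Since $\ell/2\le L$, Lemma~\ref{lem-sweep} gives
\[
y(v)\le d(u)+2\lambda(d(v)-d(u))<a'+\lambda\ell.
\]
So $v\in C'$, and the recursive call satisfies the invariant.

Labels never fall below $d$. Hence $v\in C'$ implies $a'\le d(v)<a'+\lambda\ell$. As $a'$ is a multiple of $\ell/2$, each vertex lies in at most $2\lambda$ sets $C'$ for each of the $O(\log n)$ values of $\ell$. A call costs $\tO(|C|)$ apart from its recursive calls, which gives the bound. Finally, the mirror image of the tree is a hierarchy of the reversed graph.
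\end{proof}

\subsection{Splitting a Set}
For a reflexive relation $R$ on $Q$, write $R(A)$ for the set of successors of $A$, and $R^{-1}(A)$ for the set of predecessors. Computing either is an \emph{evaluation}. Powers denote iteration. A \emph{chain} is a sequence $v_0,v_1,\dots$ with $v_i\,R\,v_j$ for all $i\le j$.

\begin{lemma}\label{lem-split}
Let $2\le|Q|\le n$. Using $O(\log^3n)$ evaluations and $\tO(|Q|)$ other operations, we can either report failure, which happens with probability at most $n^{-3}$, or find $Q_1,Q_2,Q_3\subseteq Q$ such that:\\
\textnormal{\bf(1)} every chain can be cut into three consecutive, possibly empty, pieces in $Q_1$, $Q_2$ and $Q_3$;\\
\textnormal{\bf(2)} $|Q_1|,|Q_3|\le\frac34|Q|$, and $u\,R^\lambda\,v$ for all $u,v\in Q_2$;\\
\textnormal{\bf(3)} each vertex lies in more than one $Q_i$ with probability at most $2/(q-1)$, and with probability zero if $R$ is transitive.
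\end{lemma}
\begin{proof}
Sample $O(\log n)$ vertices $u$ and compute $R^r(\{u\})$ and $R^{-r}(\{u\})$ for each. By Hoeffding's inequality, with probability $1-n^{-3}$ this estimates $|R^{-r}(\{v\})|$ and $|R^r(\{v\})|$ within $|Q|/8$ for all $v$. We report failure if a size bound claimed below turns out to be false. Call $v$ \emph{out-light} if its estimate of $|R^r(\{v\})|$ is at most $\frac58|Q|$, and define \emph{in-light} symmetrically. Let $j$ be uniform in $\{1,\dots,q-1\}$, drawn after all size checks.

Suppose first that some $z$ is neither out-light nor in-light. Then $R^r(\{z\})$ and $R^{-r}(\{z\})$ both have size at least $|Q|/2$. Put $A=R^{r+j}(\{z\})$ and $B=R^{-(r+j)}(\{z\})$, and return
\[
Q_1=Q\setminus A,\qquad Q_2=R(A)\cap R^{-1}(B),\qquad Q_3=R(A)\setminus B.
\]
Cut a chain just before its first member of $A$. The remainder lies in $R(A)$; cut it just after its last member of $B$. This proves (1). Any two vertices of $Q_2$ are connected through $z$ in $2(r+q)$ steps, which proves (2).

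Otherwise, suppose that the set $S_0$ of out-light vertices has size at least $|Q|/2$. The case of in-light vertices is the mirror image. We maintain $|R^{iq}(S_i)|\ge\frac38|Q|$. While $|R^{(i+1)q}(S_i)|>\frac34|Q|$, halve $S_i$ and let $S_{i+1}$ be the half with the larger image under $R^{(i+1)q}$. This preserves the invariant. The loop stops with $i\le\lceil\log_2n\rceil$, since a single out-light vertex reaches at most $\frac34|Q|$ vertices in $r$ steps. Put $A=R^{iq+j}(S_i)$ and return $(Q\setminus A,\ \emptyset,\ R(A))$. Then (1) and (2) hold as before.

In both cases, a vertex in two of the sets lies in $R(A)\setminus A$ or $R^{-1}(B)\setminus B$. Each of these happens for at most one value of $j$, and never if $R$ is transitive.
\end{proof}

\begin{lemma}\label{lem-load}
Grow a tree of depth at most $\Lambda$, level by level, by applying Lemma~\ref{lem-split} to its nodes. With probability at least $1/2$, no application fails and \textnormal{(H3)} holds.
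\end{lemma}
\begin{proof}
Consider the first depth at which (H3) is violated, say by $v$. At most $K\Lambda$ earlier nodes contain $v$, and at least $K/2$ of them passed $v$ to more than one child. Each does so with conditional probability at most $1/(12\Lambda)$. For even $K$, this event has probability at most
\[
\binom{K\Lambda}{K/2}(12\Lambda)^{-K/2}\le(e/6)^{K/2}\le n^{-3}
\]
if $K$ is a large enough multiple of $\log n$. Take a union bound over $v$, and over the at most $nK\Lambda$ applications before a violation.
\end{proof}

\subsection{Putting Everything Together}
\begin{lemma}\label{lem-build}
For every scale $L$, an $L$-hierarchy can be built at expected cost $\tO(m)$.
\end{lemma}
\begin{proof}
A single leaf is a $1$-hierarchy. Given an $L$-hierarchy and its graph $\hat G$, we build a $2L$-hierarchy from the root down. At a node $(Q,D)$, apply Lemma~\ref{lem-split} to the relation $d_{\hat G[Q]}(u,v)<D$. An evaluation costs $\tO(|Q|)$ by Lemma~\ref{lem-window}. Walks in $G[Q]$ of length less than $D$ are chains, which gives (H1). Since $d_{\hat G}=d_G$, we get (H2). Each child has half the scale or at most $3/4$ of the size of its parent, so the depth is at most a suitable $\Lambda=\Theta(\log n)$. Restart the stage if a split fails or (H3) is violated. By Lemma~\ref{lem-load}, the stage has expected cost $\tO(m)$. The new tree is a hierarchy of $G$ itself, so the old one is discarded and no overhead accumulates over the $O(\log n)$ stages.
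\end{proof}

\begin{theorem}\label{thm-approx}
Let $G$ have $m\le n$ vertices and nonnegative weights. Let $x$ be a labeling with finite minimum $a$ and closure $d$. Given $\eta>0$ and an integer $1\le H\le n^{O(1)}$, put $\bar d=\min\{d,a+H\eta\}$. At expected cost $\tO(m)$ we can compute $\hat d$ with $\bar d\le\hat d\le\bar d+\eta$.
\end{theorem}
\begin{proof}
Add $\eta/n$ to each weight, which raises the closure by at most $\eta$. Use $\eta/n$ as the unit of length and subtract $a$ from the labels. Apply Lemmas~\ref{lem-build} and~\ref{lem-window} with $L\ge nH$ and $Q=V$. Add $a$ back and truncate at $a+H\eta$.
\end{proof}

\section{The Exact Algorithm}\label{sec-exact}
For real weights no fixed precision suffices. We therefore use Theorem~\ref{thm-approx} only to divide the problem. We reweight the graph around a pivot so that the distance of each vertex differs from that of the pivot by an amount known up to a polynomial factor. Approximations then cut the vertices into \emph{disjoint} smaller sets, which are solved recursively in order. All input weights in this section are positive.

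\subsection{Bottleneck Distances}
Let $\bn(u,v)$ be the least possible largest weight on a path from $u$ to $v$, with $\bn(u,u)=0$. We cannot list the edge weights to search among them. Instead, we give a reachability algorithm with few adaptive rounds and apply parametric search to it.

Let $G$ have $m\le n$ vertices, and let $\Gamma$ consist of its edges of weight less than $\tau$, or of those of weight at most $\tau$. A \emph{schedule} consists of clusters, each inside a strong component of $\Gamma$, and a list of sets. Each vertex must lie in $O(\log^2n)$ clusters and sets. A \emph{Boolean sweep} of $C$ starts with some vertices marked. For each $X$ in the list, it marks those vertices of $X\cap C$ that receive an edge of $\Gamma$ from, or share a cluster with, a marked vertex of $X\cap C$. This costs $\tO(|C|)$. In an \emph{$h$-schedule}, for every $C$, a sweep must carry a mark along every walk in $\Gamma[C]$ with at most $h$ edges, from its first vertex to its last.

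\begin{lemma}\label{lem-reach}
An $m$-schedule can be built at expected cost $\tO(m)$. The construction accesses $\Gamma$ only in an expected $\log^{O(1)}n$ rounds of Boolean sweeps, forward or reversed. The sweeps in a round are independent of each other and have total size $\tO(m)$.
\end{lemma}
\begin{proof}
The list consisting of $V$ alone is a $1$-schedule. Given an $h$-schedule, define a relation on any set $Q$: let $u\,R\,v$ if two sweeps of $Q$, started from $\{u\}$, mark $v$. This relation is reflexive, it implies reachability in $\Gamma$, and walks in $\Gamma[Q]$ with at most $2h$ edges are chains. Sweeps commute with unions, so two sweeps evaluate $R(A)$. Reversing the list and the edges evaluates $R^{-1}(A)$.

Starting from $V$, apply Lemma~\ref{lem-split} and recurse on $Q_1$ and $Q_3$ until the sets have size at most $1$. The sets $Q_2$ are leaves and form the new clusters. Define the new list by \eqref{eq-list}. Induction on the tree shows that this is a $2h$-schedule: the outer pieces of a walk are handled by the outer children, and the three copies of $Q$ enter the cluster, cross it, and enter the third piece. Process all nodes of one depth in lockstep, and restart as in Lemma~\ref{lem-build}. There are $O(\log n)$ doublings.
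\end{proof}

In particular, reachability in $\Gamma$ from or to any set has expected cost $\tO(m)$.

\begin{lemma}\label{lem-bn}
Given $z$, all values $\bn(z,v)$ and $\bn(v,z)$ can be computed at expected cost $\tO(m)$.
\end{lemma}
\begin{proof}
First consider a single value $\tau=\bn(z,v)$ with $v\ne z$. One reachability computation decides whether a given number $y$ is less than $\tau$: this holds iff $y$ is finite and the edges of weight at most $y$ do not lead from $z$ to $v$. We simulate Lemma~\ref{lem-reach} on the graph $\Gamma$ of edges lighter than the unknown $\tau$.

To simulate a sweep, label the marked vertices $0$ and the others $\infty$. Give cluster edges weight $0$ and run the sweep with $\max$ in place of $+$, using Fact~\ref{fact-variants}(1). By induction, a vertex would be marked iff its label is less than $\tau$. A round produces $\tO(m)$ labels, and a binary search with $O(\log n)$ decisions compares all of them with $\tau$. A last sweep gives the set $X$ reachable from $z$ in $\Gamma$. Every edge leaving $X$ has weight at least $\tau$, and an optimal path to $v$ leaves $X$. So $\tau$ is the least weight of a pair leaving $X$, which one batch finds.

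To compute all values, choose $v\ne z$ at random and compute $\tau=\bn(z,v)$. Two reachability computations divide the vertices other than $z$ into $X_<$, $X_=$ and $X_>$, by comparing their values with $\tau$. Recurse on $X_<$ with source $z$. Recurse on $X_>$ with a new source, joined to each $u\in X_>$ by the least weight of an edge into $u$ from outside $X_>$. All these weights exceed $\tau$, so the values on $X_>$ are preserved. As in quicksort, the expected total size of the subproblems is $O(m\log m)$. The values $\bn(v,z)$ are symmetric.
\end{proof}

\subsection{Reweighting}
A subproblem consists of a set $Q$ of $m\ge2$ vertices and finite labels $x$. All weights in $G[Q]$ are finite, and we want the closure $d$ of $x$ in $G[Q]$. For a pivot $z$, put $\alpha(v)=\bn(v,z)$ and $\beta(v)=\bn(z,v)$, both taken in $G[Q]$. Let $\tau>0$ be the $(\lfloor m/2\rfloor+1)$-th smallest value of $\max\{\alpha(v),\beta(v)\}$, and put
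\[
\rho(v)=\max\{\alpha(v),\beta(v),\tau\}.
\]
Call $v$ \emph{near} if $\rho(v)=\tau$, and \emph{far} otherwise. Fewer than $m/2$ vertices are far.

\begin{lemma}\label{lem-pivot}
At expected cost $\tO(m)$ we can find a pivot $z$ and a map $\cl:Q\to\{1,2,3\}$ such that each class has at most $3m/4$ vertices, and $\cl(u)>\cl(v)$ implies $w(u,v)\ge\tau$.
\end{lemma}
\begin{proof}
Choose $z$ at random and apply Lemma~\ref{lem-bn}. Apply Lemma~\ref{lem-split} to reachability along the edges of $G[Q]$ lighter than $\tau$. This relation is transitive, so we get a partition with the required property of edges. Start again if the split fails or $|Q_2|>3m/4$.

Let $\tau_0$ be the least number such that the edges of weight at most $\tau_0$ form a strong component with more than $m/2$ vertices. With probability more than $1/2$, the pivot lies in this component, and then $\tau=\tau_0$. In that case $|Q_2|\le m/2$, because $Q_2$ lies in a strong component of the edges lighter than $\tau$.
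\end{proof}

Let $N=32n^3$. Draw $\gamma_1,\gamma_2,\gamma_3$ independently and uniformly from the multiples of $2/N$ in $[0,1/4)$. Define
\[
p=\gamma_1\alpha-\gamma_2\beta+\gamma_3\tau\,\cl,\qquad
w'(u,v)=w(u,v)+p(v)-p(u),\qquad x'=x+p.
\]
Let $G'$ be $G[Q]$ with the weights $w'$. The closure of $x'$ in $G'$ is $\kappa=d+p$. Put $t=\kappa(z)$.

\begin{lemma}\label{lem-gap}
The weights $w'$ are nonnegative. For all $v$, both $d_{G'}(v,z)$ and $|\kappa(v)-t|$ are at most $N\rho(v)$. With probability at least $1-8m^2/N$, we also have\\
\textnormal{\bf(G1)} $|\kappa(v)-t|\ge\rho(v)/N$ for every far vertex $v$;\\
\textnormal{\bf(G2)} $|\kappa(u)-\kappa(v)|\ge\tau/N$ whenever $\cl(u)\ne\cl(v)$.
\end{lemma}
\begin{proof}
Write $w=w(u,v)$. We have $\alpha(u)\le w+\alpha(v)$ and $\beta(v)\le w+\beta(u)$, and Lemma~\ref{lem-pivot} gives $\tau(\cl(u)-\cl(v))\le2w$. Hence $p(u)-p(v)\le w/4+w/4+w/2$, so $w'\ge0$.

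In $G[Q]$, the distances between $v$ and $z$ are at most $(m-1)\rho(v)$ in both directions. Also $|p(v)-p(z)|\le\rho(v)$. So in $G'$ both distances are at most $m\rho(v)$, which gives the second claim.

If $v$ is far, one of $\gamma_1,\gamma_2$ has coefficient $\pm\rho(v)$ in $\kappa(v)-t$. Given the other two random numbers, at most one of its $N/8$ values violates (G1) for $v$. The same argument with $\gamma_3$ applies to each pair in (G2). There are at most $m^2$ conditions.
\end{proof}

\subsection{Cutting into Subproblems}
Assume (G1) and (G2). A vertex is \emph{solved} once $\kappa(v)$ is known. The \emph{current label} of an unsolved vertex $v$ is the minimum of $x'(v)$ and of $\kappa(u)+w'(u,v)$ over all solved $u$. The following holds by considering the last solved vertex on a shortest path.

\begin{fact}\label{fact-current}
Let $X$ be a set of unsolved vertices. The closure of the current labels in $G'[X]$ is at least $\kappa$. It equals $\kappa(v)$ at $v$ if some shortest path to $v$ has all its unsolved vertices in $X$.
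\end{fact}

In particular, $X$ can be solved by one recursive call if all other unsolved vertices have larger $\kappa$. We subtract $p$ from the labels before this call, so that it again works with the weights $w$.

Algorithm~\ref{alg-exact} approaches the value $t$ from below. It keeps a set $Y$ of undecided vertices, with the invariant that \emph{every unsolved vertex outside $Y$ has $\kappa>t$}.

\begin{algorithm}[h]
\caption{\textsc{Exact}$(Q,x)$}\label{alg-exact}
\begin{algorithmic}[1]
\If{$|Q|=1$} \Return $x$\EndIf
\State Compute $z,\tau,\rho,\cl,p$; \ $Y\gets Q$
\While{$\Delta:=\max_{v\in Y}\rho(v)$ exceeds $N^3\tau$}
\State $C\gets\{v\in Y:\rho(v)\ge\Delta/N^3\}$
\State Find $E\subseteq C$ by Lemma~\ref{lem-round}, and solve $E$ recursively
\State Remove from $Y$ the set $E$ and all $v$ with $\rho(v)\ge\Delta/2$
\EndWhile
\State Cut the unsolved vertices into blocks by Lemma~\ref{lem-blocks}, and solve the blocks recursively in order
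\State \Return $\kappa-p$
\end{algorithmic}
\end{algorithm}

Every vertex of $C$ is far, so near vertices, including $z$, stay in $Y$ throughout the loop. Before the loop, use one reverse update to compute
\[
g(u)=\min_{v\ne u}\{w'(u,v)+N\rho(v)\}\qquad(u\in Q).
\]
By Lemma~\ref{lem-gap}, $g(u)\ge d_{G'}(u,z)$. We maintain the minimum $t_0$ of the values $x'(v)+N\rho(v)$ for $v\in Q$ and $\kappa(u)+g(u)$ for solved $u$. Thus $t_0\ge t$.

\begin{lemma}\label{lem-round}
Given the current labels on $C$, at expected cost $\tO(|C|)$ we can find a number $\theta\in[t-\Delta/(2N),\,t)$ and the set $E$ of all unsolved vertices with $\kappa\le\theta$. Moreover, $E\subseteq C$, and line~6 preserves the invariant.
\end{lemma}
\begin{proof}
Put $\eta=\Delta/N^2$. Vertices of $Y\setminus C$ have $N\rho<\eta$. Together with the invariant, this shows that
\begin{equation}\label{eq-inC}
\text{every unsolved vertex with }\kappa\le t-\eta\text{ lies in }C.
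\end{equation}
Apply Theorem~\ref{thm-approx} to the current labels in $G'[C]$, with error $\eta$ and range $H\eta=2N\Delta$. Call the result $\hat\kappa$. On $C$ we have $|\kappa-t|\le N\Delta$, so the truncation level is at least $t+N\Delta$. Therefore $\hat\kappa\ge\kappa$ on $C$. Also $\hat\kappa(v)\le\kappa(v)+\eta$ whenever the condition of Fact~\ref{fact-current} holds for $v$ and $X=C$.

Next we estimate $t$. Let $\hat t$ be the minimum of $t_0$ and of $\hat\kappa(u)+g(u)$ over $u\in C$. Then $\hat t\ge t$. On a shortest path to $z$, let $v$ be the first vertex that is neither solved nor in $C$. Since $\kappa(v)\le t$, it lies in $Y\setminus C$, so $N\rho(v)<\eta$. If $v$ starts the path, then $\hat t\le x'(v)+\eta\le t+\eta$. Otherwise its predecessor $u$ is solved or has $\hat\kappa(u)\le\kappa(u)+\eta$, and so
\[
\hat t\le\kappa(u)+\eta+w'(u,v)+\eta\le t+2\eta.
\]

Choose $j\in\{4,\dots,|C|+4\}$ such that, for $\theta=\hat t-j\eta$, no value of $\hat\kappa$ lies in $(\theta,\theta+\eta]$. This is possible because these $|C|+1$ intervals are disjoint. Then
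\[
t-\Delta/(2N)=t-N\eta/2\le\theta\le t-2\eta.
\]
Return $E=\{v\in C:\hat\kappa(v)\le\theta\}$. Its vertices have $\kappa\le\theta$. Conversely, let $v$ be unsolved with $\kappa(v)\le\theta$. By \eqref{eq-inC}, all unsolved vertices on a shortest path to $v$ lie in $C$. Hence $\hat\kappa(v)\le\theta+\eta$, and $v\in E$ by the choice of $\theta$.

Finally, a vertex $v\in Y\setminus E$ with $\rho(v)\ge\Delta/2$ has $\kappa(v)>\theta\ge t-\rho(v)/N$. By (G1), $\kappa(v)>t$.
\end{proof}

\begin{lemma}\label{lem-blocks}
After the loop, given the current labels, at expected cost $\tO(m)$ we can partition the unsolved vertices into ordered blocks of size at most $3m/4$, such that $\kappa$ strictly increases from one block to the next.
\end{lemma}
\begin{proof}
Now $\rho\le N^3\tau$ on $Y$, so every unsolved vertex has $\kappa\ge t-N^4\tau$. Apply Theorem~\ref{thm-approx} to all unsolved vertices, with error $\eta=\tau/N^2$ and range $2N^4\tau$. By Fact~\ref{fact-current}, we obtain $\bar\kappa\le\hat\kappa\le\bar\kappa+\eta$, where $\bar\kappa$ is $\kappa$ truncated at a level of at least $t+N^4\tau$. Sort by $\hat\kappa$, and cut wherever two consecutive values differ by more than $\eta$. Then $\bar\kappa$, and hence $\kappa$, strictly increases between blocks. Within a block, $\bar\kappa$ varies by at most $m\eta<\tau/N$.

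A block of far vertices has size less than $m/2$. A block containing a near vertex has $\bar\kappa<t+N\tau+\tau/N$ throughout, so none of its values is truncated. By (G2), it lies in one class.
\end{proof}

\subsection{Putting Everything Together}
We first bound the cost of one call, without its recursive calls. Each iteration at least halves $\Delta$. A vertex $v$ is in $C$ only while $\rho(v)\le\Delta\le N^3\rho(v)$, that is, for $O(\log n)$ iterations. Thus the sets $C$ have total size $\tO(m)$.

Vertices enter $C$ in decreasing order of $\rho$, which is known in advance. So Fact~\ref{fact-counter} supplies their current labels on entry. While they stay in $C$, we keep these labels current by $\Upd(E,C\setminus E)$ after each iteration. After the loop, one update refreshes all labels, and Fact~\ref{fact-counter} passes labels from block to block. The expected cost of the call is therefore $\tO(m)$.

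\begin{theorem}\label{thm-main}
In every directed graph with $n$ vertices and nonnegative real weights, the exact distances and a shortest-path tree from a source $s$ can be computed by a zero-error algorithm of expected cost $\tO(n)$. If batches of size $k$ take $f(k)\ge k$ time, where $f(k)/k$ is non-decreasing, the expected running time is $\tO(f(n))$.
\end{theorem}
\begin{proof}
Make the weights positive as in Section~\ref{sec-notation}. Compute $\bn(s,\cdot)$ and discard the unreachable vertices. If only $s$ remains, we are done. Otherwise $M=n\max_v\bn(s,v)$ exceeds every distance from $s$, so capping all weights at $M$ makes them finite without changing these distances. Run \textsc{Exact} with $x(s)=0$ and $x(v)=M$ for $v\ne s$.

The recursive calls of each call partition its set into parts of at most $3/4$ of its size. So the recursion has depth $O(\log n)$, the sets at one depth are disjoint, and fewer than $n$ calls have $m\ge2$. The probability that (G1) or (G2) ever fails is at most $8n^3/N=1/4$. If they never fail, the result is correct. The expected cost up to the first failure, or to the end, is $\tO(n)$. Abort a run that exceeds four times this bound or reaches a step that cannot be carried out. A run then succeeds with probability at least $1/2$.

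To verify a result $d$, check with one update that $d(s)=0$ and $d(v)=\min_{u\ne v}\{d(u)+w(u,v)\}$ for all $v\ne s$, using the uncapped weights. The weights are positive, so if the check passes, the minimizers form a shortest-path tree. Repeat until it passes. Finally, a batch of size $k\le n$ takes at most $kf(n)/n$ time.
\end{proof}

\section{Negative Weights}\label{sec-neg}
We now carry out the scaling method of \cite{BNW,HJS} with batches. A labeling $\phi$ defines the \emph{reduced weights} $w(u,v)+\phi(u)-\phi(v)$.

\begin{theorem}\label{thm-neg}
Suppose all weights are at least $-M$, and let $0<\varepsilon\le M$. At expected cost $\tO(n\log(2M/\varepsilon))$, we can either correctly report that a negative cycle exists, or find reduced weights that are all at least $-\varepsilon$. For integer weights, we can decide whether there is a negative cycle, and otherwise solve SSSP exactly, at expected cost $\tO(n\log(nM))$.
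\end{theorem}
\begin{proof}
For the first claim, it suffices to go from weights at least $-2$ to reduced weights at least $-1$, at expected cost $\tO(n)$. Let $G^+$ have weights $w+3$, and let $G^-$ have weights $w+1$. Build an $L$-hierarchy of $G^+$ with $2n<L\le4n$. For each cluster $Q$, from the bottom up, and finally for $Q=V$, we compute the closure $\phi_Q$ of the zero labeling in $G^-[Q]$. We check with one update that it makes the reduced weights of $G^-[Q]$ nonnegative, and report a negative cycle if it does not. Once this check passes, Theorem~\ref{thm-main} computes arbitrary closures in $G^-[Q]$. It remains to compute $\phi_Q$ correctly when $G$ has no negative cycle.

Define a \emph{pass} of a node $(Q,D)$, working in $G^-$. At a leaf it does nothing. Otherwise it makes a pass of the first child, performs $\Upd(Q,Q)$, replaces the labels of $Q_2$ by their closure in $G^-[Q_2]$, performs $\Upd(Q,Q)$, and makes a pass of the third child. By (H1) and induction, a pass relaxes every walk in $Q$ of $G^+$-length less than $D$, from end to end. By (H3), its expected cost is $\tO(|Q|)$.

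The value $\phi_Q(v)$ is attained by a simple path $\pi$ with $j$ edges and $w(\pi)+j\le0$. Its $G^+$-length is $w(\pi)+3j\le2j$. At the root this is less than $L$, so one pass suffices. At a cluster $(Q,D)$, whose parent has scale $2D$, (H2) gives a path back from the end of $\pi$ to its start of weight at most $2\lambda D$. As there is no negative cycle, $j\le-w(\pi)\le2\lambda D$. So $\pi$ has $G^+$-length at most $4\lambda D$. It splits greedily into at most $4\lambda+1$ subpaths of $G^+$-length less than $D$, joined by single edges. Hence $4\lambda+1$ passes, each followed by $\Upd(Q,Q)$, compute $\phi_Q$. By (H3), the total expected cost is $\tO(n)$.

For integer weights, take $\varepsilon=1/(2n)$. If we obtain the reduced weights, every simple cycle has weight greater than $-1$, so none is negative. Add $\varepsilon$ to the reduced weights and apply Theorem~\ref{thm-main}. This adds less than $1$ to each simple path, so the resulting paths are shortest for $w$.
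\end{proof}

\section{Randomization Is Necessary}\label{sec-lower}
\begin{theorem}\label{thm-lower}
A deterministic algorithm that accesses a directed graph only through batches, and finds the vertices reachable from $s$, needs batches of total size $\Omega(n^{3/2})$. This holds even if all edges have weight $1$.
\end{theorem}
\begin{proof}
By splitting batches, we may assume $|U|,|W|\le n/8$, at a constant-factor loss. Suppose the total size is $T\le n^{3/2}/100$. An adversary keeps each ordered pair \emph{open} until it decides whether the pair is an edge. It also grows a path from $s$, whose last vertex is the \emph{tip}. Initially the path is $s$ alone, and all other vertices are \emph{free}.

For a forward batch, the adversary scans $U$ in increasing order of labels. At $u$, it decides all open pairs $(u,v)$ for which $v\in W$ is still unanswered. If $u$ is free and at least $\sqrt n$ of these pairs have $v$ free, it makes the pairs with $v$ free edges, and $u$ becomes a \emph{source} and ceases to be free. All other pairs decided here become non-edges. Each unanswered $v$ with an edge from $u$ then gets the answer $u$. Reverse batches are treated symmetrically, and create \emph{sinks}. The answers remain valid however the open pairs are later decided.

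After a batch, if more than $n/2$ pairs leaving the tip are decided, the adversary extends the path. It picks a free vertex $y$ with fewer than $n/4$ decided outgoing pairs, such that the pair from the tip to $y$ is open. This pair becomes an edge, and $y$ becomes the tip.

We show that $y$ exists. Each source or sink answers at least $\sqrt n$ queries when it is created, so there are at most $n/100$ of them. Each extension follows batches of total size at least $n/4$, so there are $O(\sqrt n)$ extensions. Thus at most $n/50$ vertices are not free. A scanned vertex that stays free decides fewer than $\sqrt n$ pairs with free vertices, so at most $n^2/100$ decided pairs have two free ends. At most $n/20$ vertices are tails of more than $n/5$ such pairs. Every other free vertex has at most $n/5+n/50<n/4$ decided outgoing pairs. The tip has at most $n/2+n/8$, so a suitable $y$ remains.

When the algorithm stops, there is likewise an open pair from the tip to a free vertex $y$. Every edge is a path edge, leaves a source, or enters a sink. So if all open pairs become non-edges, only path vertices and sinks can be reachable, and $y$ is not. If this one pair becomes an edge instead, $y$ is reachable. The algorithm errs on one of the two graphs.
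\end{proof}

\section{Applications to Geometric Graphs}\label{sec-app}
Let $\delta$ be any symmetric nonnegative distance function, and give each vertex two radii $r(v)$ and $r'(v)$. The \emph{ball graph} has an edge $(u,v)$ of weight $\delta(u,v)$ iff $\delta(u,v)\le r(u)+r'(v)$. Taking $r'=r$ gives weighted disk graphs, and taking $r'=0$ gives directed transmission graphs. The next proof removes the adjacency constraint from a batch by the sorting idea of \cite{WX}; see also \cite{AOX} for unequal radii.

\begin{theorem}\label{thm-ball}
Suppose static additively weighted nearest-neighbor batches of size $k$ under $\delta$, with no adjacency constraint, take $f(k)\ge k$ time, where $f(k)/k$ is non-decreasing. Then SSSP in every ball graph under $\delta$ takes $\tO(f(n))$ expected time.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-main} and symmetry, it suffices to answer a forward batch of the ball graph. The case $|U|=1$ is immediate. Otherwise, sort $U$ by $x(u)+r(u)$ and cut it into a lower half $U_1$ and an upper half $U_2$. An unconstrained batch with labels $-r(u)$ tells each $v\in W$ whether it has an in-neighbor $u_1\in U_1$. If it has none, recurse with $v$ in $U_2$. If it has one, find its unconstrained nearest neighbor $u_2\in U_2$ for the labels $x$, record $u_2$ if $(u_2,v)$ is an edge, and recurse with $v$ in $U_1$. This is correct, because if $(u_2,v)$ is not an edge, then
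\[
x(u_2)+\delta(u_2,v)>x(u_2)+r(u_2)+r'(v)\ge x(u_1)+r(u_1)+r'(v)\ge x(u_1)+\delta(u_1,v),
\]
so no vertex of $U_2$ beats $u_1$. The recursion has $O(\log n)$ levels.
\end{proof}

Let $P$ be a simple polygon with $|P|$ vertices. Brewer and Wang \cite[Theorem~1]{BW26} show that, after $O(|P|)$ preprocessing, any $k$ additively weighted sites can be processed in $O(k\log k+k\log^2|P|)$ time so that geodesic nearest-neighbor queries take $O(\log(k+|P|))$ time. Theorem~\ref{thm-ball} gives the following.

\begin{corollary}\label{cor-geo}
In a simple polygon $P$, SSSP in weighted geodesic disk graphs and geodesic transmission graphs with $n$ vertices and arbitrary radii takes $O(|P|)+\tO(n\log^2|P|)$ expected time.
\end{corollary}

Our last application extends the reduction of Chan and Skrepetos \cite{CS} to a single source and to weights.

\begin{corollary}
Suppose that, given $k$ red and blue objects from some family, the blue objects that meet a red one can be found in $f(k)\ge k$ time, where $f(k)/k$ is non-decreasing. Then SSSP in intersection graphs of $n$ such objects, with nonnegative real vertex weights, takes $\tO(f(n))$ expected time.
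\end{corollary}
\begin{proof}
Give each edge the weight of its head. A batch then asks for the intersecting object of least label, where in a reverse batch the label includes the weight of the object. Sort $U$ by label, halve it, and recurse, sending each query to the lower half iff it meets an object there. Apply Theorem~\ref{thm-main}.
\end{proof}

\end{document}
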